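\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\FL}{(-\Delta)^s}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\sgn}{sgn}

\title{The Fractional Stefan Problem: A Direct Proof\\ of the Regularity of the Selfsimilar Solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the selfsimilar solution with step initial data of the one-phase fractional Stefan problem
\[
\partial_t h+\FL (h-L)_+=0\qquad\text{in }\R\times(0,\infty).
\]
Llorca and V\'azquez showed that its profile $H$ is of class $C^{1,\alpha}$ if $s<1/2$ and is not Lipschitz if $s\ge1/2$. We give a short proof of both results that uses no approximate problems and no regularity theory. For $s<1/2$ the slope of $H$ satisfies a linear equation with a weakly singular kernel, and the integrability of the slope is enough to solve the regularity question. The argument gives the optimal global exponent $\alpha=1-2s$. For $s\ge1/2$ a single barrier covers the critical and supercritical cases.
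\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{The Problem}

Let $s\in(0,1)$ and $L,P_1>0$. This paper deals with the problem
\begin{equation}\tag{FSP}\label{FSP}
\left\{
\begin{aligned}
&\partial_t h+\FL u=0,\quad u=(h-L)_+ &&\text{in }\R\times(0,\infty),\\
&h(\cdot,0)=(L+P_1)\,\mathbf 1_{(-\infty,0]} &&\text{on }\R,
\end{aligned}
\right.
\end{equation}
for the enthalpy $h$ and the temperature $u$, with latent heat $L$. As in \cite{LV}, the operator is taken with normalizing constant one:
\[
\FL w(x)=-\int_0^\infty \frac{D_zw(x)}{z^{1+2s}}\,dz,\qquad D_zw(x):=w(x+z)+w(x-z)-2w(x).
\]
Any other normalization amounts to a change of the time scale.

\medskip
\noindent\textbf{Preliminaries of the problem.}
Continuity of the temperature for this model goes back to Athanasopoulos and Caffarelli \cite{AC}. Del Teso, Endal and V\'azquez \cite{DEV} showed that the bounded solution of \eqref{FSP} has the form $h(x,t)=H(xt^{-1/(2s)})$, where $H$ and $U=(H-L)_+$ satisfy
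\begin{equation}\label{profile}
-\xi H'(\xi)+2s\,\FL U(\xi)=0\qquad\text{in }\mathcal D'(\R).
\end{equation}
The profile crosses the level $L$ at a single point $\xi_0>0$, the \emph{free boundary}. The \emph{water region} is $\xi<\xi_0$ and the \emph{ice region} is $\xi>\xi_0$. In contrast with the classical Stefan problem, $H$ has no jump at $\xi_0$. Llorca and V\'azquez \cite{LV} then studied the regularity of $H$ across $\xi_0$ and found that it changes at $s=1/2$. Our purpose is to give a simpler proof of their theorems.

\subsection{Main Results}

\noindent\textbf{Regularity in the subcritical case.}
H\"older norms are global and include the supremum norms of the function and of its derivatives.

\begin{thm}\label{main}
Let $s\in(0,1/2)$ and let $H$ be the selfsimilar profile of \eqref{FSP}.
\begin{itemize}
\item[a)] Global regularity: $H\in C^{1,\alpha}(\R)$ with $\alpha=1-2s$, and
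\begin{equation}\label{est}
\norm{H}_{C^{1,\alpha}(\R)}\le C\,\norm{H}_{L^\infty(\R)},
\end{equation}
where $C$ depends only on $s$ and $\xi_0$.

Local regularity: the exponent $1-2s$ cannot be increased on either side of $\xi_0$. On every closed interval that does not contain $\xi_0$, the profile is $C^\infty$ and each of its derivatives is bounded.
\item[b)] The Fractional Stefan Formula holds:
\begin{equation}\label{stefan}
-H'(\xi_0)=\frac{2s}{\xi_0}\int_{-\infty}^{\xi_0}\frac{U(\eta)}{(\xi_0-\eta)^{1+2s}}\,d\eta>0 .
\end{equation}
\item[c)] $H''>0$ in $(\xi_0,\infty)$, and for some $C_1>0$
\begin{equation}\label{second}
H''(\xi_0+\delta)\ge C_1\,\delta^{-2s}\qquad\text{for all small }\delta>0 .
\end{equation}
In particular $H''(\xi_0^+)=+\infty$.
\end{itemize}
\end{thm}

This contains \cite[Theorem 1.1]{LV}. There the global exponent is some $\alpha>0$, the local improvement is a larger H\"older exponent away from $0$ and $\xi_0$, and the estimate has the weaker form
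\begin{equation}\label{estLV}
\norm{H}_{C^{1,\alpha}(\R)}\le C_s\big(\norm{H}_{L^\infty(\R)}+\norm{H}_{C^{0,1}(\R)}\big).
\end{equation}
The constant in \eqref{estLV} has to be understood for a fixed ratio $P_1/L$, which determines $\xi_0$. Remark \ref{constant} shows that this dependence cannot be removed from either estimate.

The proof in \cite[Sections 3--7]{LV} replaces $(h-L)_+$ by smooth nondegenerate nonlinearities. It applies the regularity theory of \cite{VPQR} and an interior estimate of Chang-Lara and D\'avila to the approximate solutions, and returns to $H$ by interpolation and two compactness arguments. We work with $H$ itself. Since $H$ is bounded and monotone, its slope $f=-H'$ has finite mass, and for $s<1/2$ equation \eqref{profile} is linear in $f$:
\begin{equation}\label{idea}
\xi f(\xi)=\int_{-\infty}^{\xi_0}\frac{\sgn(\xi-\eta)}{|\xi-\eta|^{2s}}\,f(\eta)\,d\eta .
\end{equation}
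The free boundary appears only as a limit of integration. The singular part of the kernel has small $L^1$ norm and can be absorbed, so $f$ is bounded. The homogeneity of the kernel then gives $f\in C^{1-2s}$. Formula \eqref{idea} degenerates at $\xi=0$, but this point lies in the water, where Duhamel's formula applies.

\medskip
\noindent\textbf{Critical and supercritical cases.}
The next statement contains \cite[Theorems 1.2 and 1.3]{LV}.

\begin{thm}\label{negative}
Let $s\in[1/2,1)$. There are $\beta\in(1/2,1)$ and $c>0$ such that, for all small $\delta>0$,
\begin{equation}\label{lower}
U(\xi_0-\delta)\ge c\,\delta^{\beta},\qquad -H'(\xi_0+\delta)\ge c\,\delta^{\beta-2s},\qquad H''(\xi_0+\delta)\ge c\,\delta^{\beta-1-2s}.
\end{equation}
Consequently \eqref{second} holds, and as $\delta\to0^+$
\[
\frac{|H'(\xi_0+\delta)|}{|\log\delta|}\to\infty\quad\text{if }s=\tfrac12,
\qquad
\delta^{2s-1}|H'(\xi_0+\delta)|\to\infty\quad\text{if }s>\tfrac12 .
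\]
Near $\xi_0$, the temperature $U$ is not Lipschitz, and $H\notin C^{0,\alpha}$ for any $\alpha\ge2-2s$.
\end{thm}

The two theorems also answer questions from \cite[Section 12]{LV}: on the optimal exponent at $\xi_0^-$, on the regularity inside the water, and on whether $H\in C^1(-\infty,\xi_0]$ for $s\ge1/2$. The asymptotics at infinity studied in \cite{LV} are a separate matter and are not treated here.

\medskip
\noindent\textbf{Structure of the work.}
Section \ref{sec.prelim} states the facts taken from \cite{DEV} and deals with the ice region. Section \ref{sec.water} deals with the water region. Both are valid for every $s$. Theorem \ref{main} is proved in Sections \ref{sec.sub} and \ref{sec.lateral}, and Theorem \ref{negative} in Section \ref{sec.super}.

\medskip
\noindent\textbf{Comment on related results.}
Several ingredients have precedents. That equation \eqref{profile} improves a Lipschitz bound to a $C^{1,1-2s}$ bound is the idea of \cite[Lemma 5.2]{LV}. What we add is a direct way to get the Lipschitz bound. The passage from a lower bound for $U$ to lower bounds in the ice also follows \cite{LV}, and formula \eqref{ice} below is in \cite{DEV}. Regularity driven by a dominant drift when $s<1/2$ was studied for linear equations by Epstein and Pop \cite{EP}.

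Duhamel's formula with the fractional Laplacian of the heat kernel is the method of V\'azquez, de Pablo, Quir\'os and Rodr\'iguez \cite{VPQR}. We need it only away from the singularity of the kernel. The kernel bounds are known (see \cite[Proposition 2.1]{VPQR}), and we prove them by the contour rotation that is classical for stable densities \cite{Z}. Powers of the distance are standard barriers for nonlocal equations with drift or in moving domains \cite{FR,FRS,K}, and Section \ref{sec.super} is an elementary instance of that technique. It replaces the two linear wedges of \cite{LV}, one of which required the Caffarelli--Silvestre extension.

\section{Notation and preliminaries}\label{sec.prelim}

We write
\[
\sigma=2s,\qquad M=L+P_1=\norm{H}_{L^\infty(\R)} .
\]
The only result on the Stefan problem that we use is the following part of \cite[Theorem 3.1]{DEV}, taken with $P_2=L$. It is also the starting point of \cite{LV}.

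\begin{thm}[\cite{DEV}]\label{known}
Let $s\in(0,1)$. The profile $H$ is continuous and nonincreasing, with $H(-\infty)=M$ and $H(+\infty)=0$, and it satisfies \eqref{profile}. There is exactly one point $\xi_0$ with $H(\xi_0)=L$. It is positive and depends only on $s$ and $P_1/L$.
\end{thm}

Thus $U>0$ in $(-\infty,\xi_0)$. Moreover $\mu:=-H'$ is a nonnegative measure of mass $M$ without atoms, and $\nu:=-U'$ is its restriction to $(-\infty,\xi_0)$. Equation \eqref{profile} means that
\begin{equation}\label{weak}
\int\xi\,\phi(\xi)\,d\mu(\xi)=-\sigma\int U\,\FL\phi\,d\xi\qquad\text{for all }\phi\in C_c^\infty(\R).
\end{equation}

\begin{lem}[The ice region]\label{lem.ice}
Let $s\in(0,1)$. For $\xi>\xi_0$,
\begin{equation}\label{ice}
-H'(\xi)=\frac{\sigma}{\xi}\int_{-\infty}^{\xi_0}\frac{U(\eta)}{(\xi-\eta)^{1+\sigma}}\,d\eta .
\end{equation}
For every $\delta>0$, $H$ is smooth with bounded derivatives in $[\xi_0+\delta,\infty)$, and
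\begin{equation}\label{transfer}
-H'(\xi_0+\delta)\ge\frac{U(\xi_0-\delta)}{(\xi_0+\delta)(2\delta)^{\sigma}},\qquad
H''(\xi_0+\delta)\ge\frac{\sigma\,U(\xi_0-\delta)}{(\xi_0+\delta)(2\delta)^{1+\sigma}}>0 .
\end{equation}
\end{lem}

\begin{proof}
If $\phi$ is supported in the ice and $\eta<\xi_0$, then $\FL\phi(\eta)=-\int\phi(\xi)(\xi-\eta)^{-1-\sigma}d\xi$. Hence \eqref{weak} gives \eqref{ice}. We may differentiate under the integral any number of times. In particular,
\[
H''(\xi)=-\frac{H'(\xi)}{\xi}+\frac{\sigma(1+\sigma)}{\xi}\int_{-\infty}^{\xi_0}\frac{U(\eta)}{(\xi-\eta)^{2+\sigma}}\,d\eta ,
\]
and both terms are positive. To get \eqref{transfer}, keep in each integral only the part $\eta<\xi_0-\delta$, where $U(\eta)\ge U(\xi_0-\delta)$.
\end{proof}

\section{Regularity in the water region}\label{sec.water}

Let $\kappa|\lambda|^\sigma$, with $\kappa=\kappa(s)>0$, be the symbol of $\FL$. The fractional heat kernel
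\[
p(x,\tau)=\frac1\pi\operatorname{Re}\int_0^\infty e^{i\lambda x-\kappa\tau\lambda^\sigma}\,d\lambda
\]
is even in $x$ and is an approximate identity as $\tau\to0^+$. Put $q=\FL p=-\partial_\tau p$.

\begin{lem}\label{lem.kernel}
Let $\rho=|x|+\tau^{1/\sigma}$. For every $j\ge0$ there is $C=C(j,s)$ such that
\[
|\partial_x^jp(x,\tau)|\le C\rho^{-1-j},\qquad |\partial_x^jq(x,\tau)|\le C\rho^{-1-\sigma-j}.
\]
\end{lem}

\begin{proof}
We may assume $x\ge0$. It suffices to bound $\int_0^\infty\lambda^me^{i\lambda x-\kappa\tau\lambda^\sigma}d\lambda$ for $m=j$ and $m=j+\sigma$. In the sector $0\le\arg\lambda\le\pi/4$ we have $|e^{i\lambda x}|\le1$ and $\operatorname{Re}\lambda^\sigma\ge\cos(\pi\sigma/4)|\lambda|^\sigma$, and the cosine is positive. So the path can be moved to the ray $\arg\lambda=\pi/4$. This gives the bound
\[
\int_0^\infty r^me^{-c(rx+\tau r^\sigma)}\,dr\le C\min\{x^{-1-m},\tau^{-(1+m)/\sigma}\}\le C'\rho^{-1-m}.\qedhere
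\]
\end{proof}

\begin{prop}\label{water}
Let $s\in(0,1)$. In $(-\infty,\xi_0)$ we have
\begin{equation}\label{duhamel}
-H'(x)=M\,p(x,1)+\int_0^1\!\!\int_{(\xi_0,\infty)}q(x-t^{1/\sigma}\eta,\,1-t)\,d\mu(\eta)\,dt .
\end{equation}
The profile is smooth there, and $|H^{(j)}|\le C(j,s,A,\xi_0)\,M$ in $(-\infty,A]$ for all $A<\xi_0$ and $j\ge1$.
\end{prop}

\begin{proof}
\underline{\textit{Step 1}}: \textit{The equation for the slope.} Take $\phi=\psi'$ in \eqref{weak} and integrate by parts on the right:
\begin{equation}\label{weak2}
\int\eta\,\psi'(\eta)\,d\mu(\eta)=-\sigma\int\FL\psi\,d\nu .
\end{equation}
This extends from $C_c^\infty(\R)$ to all smooth $\psi$ for which $\psi,\psi',\psi''$ and $\eta\psi'$ are bounded. Indeed, for a cutoff $\chi$ equal to $1$ near $0$, the integrands corresponding to $\psi\,\chi(\cdot/R)$ are uniformly bounded and converge pointwise as $R\to\infty$, and the measures are finite.

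\smallskip
\noindent\underline{\textit{Step 2}}: \textit{Duhamel's formula.} For $0\le t<1$ let
\[
F(x,t)=\int\psi\,d\mu,\qquad \psi(\eta)=p(x-t^{1/\sigma}\eta,\,1-t),
\]
so that $F(x,0)=Mp(x,1)$. For $0<t<1$, with $q$ evaluated at the same point as $p$,
\[
\partial_t\psi=\frac{\eta\,\psi'(\eta)}{\sigma t}+q,\qquad \FL\psi=t\,q .
\]
By Lemma \ref{lem.kernel} we may differentiate under the integral and use $\psi$ in \eqref{weak2}. We get
\begin{equation}\label{Ft}
\partial_tF(x,t)=-\int q\,d\nu+\int q\,d\mu=\int_{(\xi_0,\infty)}q(x-t^{1/\sigma}\eta,\,1-t)\,d\mu(\eta).
\end{equation}

If $x\le A<\xi_0<\eta$, the kernel in \eqref{Ft} stays away from its singularity:
\[
|x-t^{1/\sigma}\eta|+(1-t)^{1/\sigma}\ \ge\ (t^{1/\sigma}\xi_0-A)_++(1-t)^{1/\sigma}\ \ge\ \rho_0>0,
\]
because the middle expression is continuous and positive on $0\le t\le1$. By Lemma \ref{lem.kernel}, the integrand and each of its $x$-derivatives are therefore uniformly bounded. Hence, as $t\to1$, $F(\cdot,t)$ converges uniformly on $(-\infty,A]$ to the right-hand side of \eqref{duhamel}. This limit is smooth, and its derivatives of every order are bounded by constants times $M$. On the other hand, for $\phi\in C_c^\infty(\R)$,
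\[
\int F(x,t)\phi(x)\,dx=\int\big(p(\cdot,1-t)*\phi\big)(t^{1/\sigma}\eta)\,d\mu(\eta)\longrightarrow\int\phi\,d\mu .
\]
So the limit is $\mu=-H'$.
\end{proof}

Together with Lemma \ref{lem.ice}, this proves the smoothness away from $\xi_0$ stated in Theorem \ref{main}\,a). Since $\mu$ has no atom at $\xi_0$, we have $\mu=f\,d\xi$ and $\nu=g\,d\xi$, where
\[
f:=-H'\ge0,\qquad \norm{f}_{L^1(\R)}=M,\qquad g:=f\,\mathbf 1_{(-\infty,\xi_0)} .
\]
As $U$ is bounded, and smooth away from $\xi_0$, equation \eqref{profile} holds pointwise there:
\begin{equation}\label{point}
\xi f(\xi)=\sigma\int_0^\infty\frac{D_zU(\xi)}{z^{1+\sigma}}\,dz\qquad\text{for }\xi\ne\xi_0 .
\end{equation}

\section{Subcritical case. $C^{1,\alpha}$ regularity}\label{sec.sub}

In this section and the next, $\sigma<1$. Constants $C$ depend only on $s$ and $\xi_0$. Let
\[
K(z)=\sgn(z)\,|z|^{-\sigma}.
\]

\begin{proof}[Proof of the global regularity in Theorem \ref{main}\,a)]\leavevmode

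\noindent\underline{\textit{Step 1}}: \textit{The linear equation.} Since $\sigma<1$, formula \eqref{point} can be written with an absolutely convergent integral as
\[
\xi f(\xi)=\sigma\int_\R\frac{U(y)-U(\xi)}{|y-\xi|^{1+\sigma}}\,dy .
\]
Insert $U(y)-U(\xi)=\int_y^\xi g$ and apply Tonelli's theorem separately for $y<\xi$ and $y>\xi$. This gives \eqref{idea}, that is,
\begin{equation}\label{linear}
\xi f(\xi)=G(\xi):=(K*g)(\xi)\qquad\text{for }\xi\ne\xi_0 .
\end{equation}

\noindent\underline{\textit{Step 2}}: \textit{The slope is bounded.} Choose $r>0$ so that the function
\[
k(z)=\frac{2}{\xi_0}\,|z|^{-\sigma}\,\mathbf 1_{\{|z|<r\}}
\]
has integral $1/2$. For $\xi>\xi_0/2$, \eqref{linear} gives $f\le k*f+\frac{2}{\xi_0}r^{-\sigma}M$. For $\xi\le\xi_0/2$, Proposition \ref{water} gives $f\le CM$. Hence there is a constant $N=CM$ such that
\[
f\le k*f+N\qquad\text{a.e. in }\R .
\]
Let $w=(f-2N)_+$, which is integrable. Since $\int k=1/2$,
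\[
f-2N\le k*f-N=k*(f-2N)\le k*w .
\]
Thus $w\le k*w$, and so $\norm{w}_{L^1}\le\frac12\norm{w}_{L^1}$. We conclude that $w=0$, which means $f\le2N$.

\smallskip
\noindent\underline{\textit{Step 3}}: \textit{The slope is H\"older continuous.} The function $K(z+1)-K(z)$ is locally integrable and is $O(|z|^{-1-\sigma})$ at infinity. Therefore, by homogeneity,
\[
|G(\xi+a)-G(\xi)|\le\norm{g}_{L^\infty}\int_\R|K(z+a)-K(z)|\,dz\le CM|a|^{1-\sigma}
\]
for all $\xi,a\in\R$. So $f=G/\xi$ extends continuously across $\xi_0$, $H\in C^1(\R)$, and \eqref{linear} holds everywhere. Consequently
\begin{equation}\label{diff}
\xi\,\big(f(\xi+a)-f(\xi)\big)=G(\xi+a)-G(\xi)-a\,f(\xi+a).
\end{equation}
This gives $|f(\xi+a)-f(\xi)|\le CMa^{1-\sigma}$ for $\xi\ge\xi_0/2$ and $0<a\le1$. In $(-\infty,\xi_0/2]$ we have $|f'|\le CM$ by Proposition \ref{water}. Two points on opposite sides of $\xi_0/2$ are compared through that point, and increments $a>1$ are covered by Step 2. This proves \eqref{est}.
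\end{proof}

\begin{rem}\label{constant}
No constant independent of $P_1/L$ works in \eqref{estLV}, whatever $\alpha>0$ is. To see this, fix $L=1$ and let $P_1\to0$. By \eqref{ice}, $f(\xi)\le P_1\xi^{-1}(\xi-\xi_0)^{-\sigma}$ in the ice. Integration over $(\xi_0,\infty)$ gives $1\le c(s)P_1\xi_0^{-\sigma}$, so $\xi_0\to0$. Integration over $(\xi,\infty)$ then gives $H(\xi)\to0$ for each fixed $\xi>0$. As $H(0)>1$, it follows that $\norm{H'}_{L^\infty}\to\infty$, while $\norm{H}_{L^\infty}$ stays bounded. But \eqref{estLV} with a uniform constant, together with the interpolation inequality $\norm{H'}_{L^\infty}\le\varepsilon\norm{H}_{C^{1,\alpha}}+C_\varepsilon\norm{H}_{L^\infty}$, would keep $\norm{H'}_{L^\infty}$ bounded.
\end{rem}

\section{Subcritical case. Lateral regularity}\label{sec.lateral}

\begin{proof}[Proof of Theorem \ref{main}\,b) and c)]
Let $\xi\to\xi_0^+$ in \eqref{ice}. The continuity of $H'$ and monotone convergence give \eqref{stefan}, and the integral is positive because $U>0$ in the water. Hence $U(\xi_0-\delta)/\delta\to f(\xi_0)>0$ as $\delta\to0^+$. Part c) now follows from \eqref{transfer}.
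\end{proof}

The only assertion of Theorem \ref{main} still to be proved is the optimality of the exponent. On the right of $\xi_0$ it follows by integrating \eqref{second}. The next formula gives it on both sides.

\begin{prop}\label{cusp}
Let $s\in(0,1/2)$. As $a\to0$, with either sign,
\[
\frac{H'(\xi_0+a)-H'(\xi_0)}{|a|^{1-2s}}\longrightarrow\frac{|H'(\xi_0)|}{(1-2s)\,\xi_0}>0 .
\]
\end{prop}

\begin{proof}
Let $\pm$ be the sign of $a$, and put $\eta=\xi_0-|a|z$ in the integral defining $G$. By dominated convergence,
\[
\frac{G(\xi_0+a)-G(\xi_0)}{|a|^{1-\sigma}}=\int_0^\infty\big(K(z\pm1)-K(z)\big)f(\xi_0-|a|z)\,dz
\longrightarrow-f(\xi_0)\int_0^{\pm1}K=-\frac{f(\xi_0)}{1-\sigma}.
\]
It remains to use \eqref{diff} at $\xi=\xi_0$.
\end{proof}

\section{Critical and supercritical cases. Limited regularity}\label{sec.super}

Now $1\le\sigma<2$. In view of \eqref{transfer}, all we need is a lower bound for the temperature.

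\begin{lem}\label{barrier}
There are $\beta\in(1/2,1)$ and $\varepsilon>0$ such that $U(\xi)\ge\varepsilon(\xi_0-\xi)^\beta$ for $0\le\xi\le\xi_0$.
\end{lem}

\begin{proof}
\underline{\textit{Step 1}}: \textit{Choice of the barrier.} For $R\ge3$ let
\[
J(\beta,R)=\int_0^R\frac{(1+z)^\beta+(1-z)_+^\beta-2}{z^{1+\sigma}}\,dz .
\]
This is continuous in $\beta\in[1/2,1]$, and $J(1,R)=\int_1^R(z-1)z^{-1-\sigma}dz>0$. Fix $R\ge3$ and $0<\delta_0<\xi_0/(R+1)$ with $J(1,R)>\xi_0\delta_0^{\sigma-1}$. If $\sigma=1$ this is achieved by taking $R$ large, and if $\sigma>1$ by taking $\delta_0$ small. Then fix $\beta\in(1/2,1)$ so close to $1$ that
\begin{equation}\label{choice}
J(\beta,R)>\xi_0\,\delta_0^{\sigma-1}.
\end{equation}
Put $V(\xi)=\varepsilon(\xi_0-\xi)_+^\beta$ with $\varepsilon=\xi_0^{-\beta}U(\xi_0-\delta_0)>0$. By monotonicity $U\ge V$ in $[0,\xi_0-\delta_0]$, and both functions vanish in $[\xi_0,\infty)$.

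\smallskip
\noindent\underline{\textit{Step 2}}: \textit{Comparison.} Suppose that the minimum of $U-V$ over $[0,\infty)$ is negative. It is attained at a point $\xi=\xi_0-\delta$ with $0<\delta<\delta_0$, and $\xi-R\delta>0$. By minimality,
\[
f(\xi)=-V'(\xi)=\varepsilon\beta\delta^{\beta-1},\qquad D_zU(\xi)\ge D_zV(\xi)\quad\text{for }0<z\le R\delta .
\]
For $z>R\delta$ we have $D_zU(\xi)\ge0$. Indeed, monotonicity, minimality and $(1+R)^\beta\ge2$ give
\[
U(\xi-z)\ge U(\xi-R\delta)\ge U(\xi)+V(\xi-R\delta)-V(\xi)\ge U(\xi)+V(\xi)>2U(\xi).
\]
Therefore \eqref{point} yields
\[
\xi\,\varepsilon\beta\delta^{\beta-1}\ge\sigma\int_0^{R\delta}\frac{D_zV(\xi)}{z^{1+\sigma}}\,dz=\sigma\varepsilon\,\delta^{\beta-\sigma}J(\beta,R).
\]
Since $\beta<1\le\sigma$, we get $J(\beta,R)\le\xi_0\delta_0^{\sigma-1}$, which contradicts \eqref{choice}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{negative}]
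Lemma \ref{barrier} and \eqref{transfer} give \eqref{lower}. As $\beta<1$, these bounds imply \eqref{second} and the two limits, and they show that $U$ is not Lipschitz at $\xi_0$. Finally, $H$ is convex in the ice, so
\[
H(\xi_0)-H(\xi_0+\delta)\ge\delta\,|H'(\xi_0+\delta)|\ge c\,\delta^{1+\beta-2s}.
\]
Since $1+\beta-2s<2-2s$, this excludes $H\in C^{0,\alpha}$ near $\xi_0$ for every $\alpha\ge2-2s$.
\end{proof}

\section{Open problems}

We mention two questions that the above arguments leave unanswered.
\begin{enumerate}
\item For $s\ge1/2$, Lemma \ref{barrier} and \cite[Theorem 3.1(f)]{DEV} place $U(\xi_0-\delta)$ between multiples of $\delta^\beta$ and $\delta^s$. We have not determined the exact rate. The linear theory \cite{FR,K} suggests the exponent $s$ when $s>1/2$, and an exponent depending on $\xi_0$ when $s=1/2$.
\item Section \ref{sec.sub} uses selfsimilarity and $\xi_0>0$ to solve the equation for the slope near the free boundary. Is there an analogous argument for general solutions whose free boundary advances with positive speed?
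\end{enumerate}

\end{document}
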